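\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}\setlist{noitemsep}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{alg}[thm]{Search Algorithm}
\newtheorem{exam}[thm]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}[1]{$\mathcal{C}_{#1}$}

\title[Finite index RAAG subgroups of RACGs]{Finite index right-angled Artin subgroups of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

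\begin{document}
\begin{abstract}
Cashen and Edletzberger gave a search procedure that decides whether a one-ended, 2--dimensional right-angled Coxeter group has a visual right-angled Artin subgroup of finite index.

We determine which 2--dimensional right-angled Coxeter groups have a right-angled Artin subgroup of finite index, visual or not. If the presentation graph is connected and there is any such subgroup, then there is a visual one. The condition on the graph can be tested in linear time. We also characterize the existence of a finite index visual subgroup for arbitrary presentation graphs, and decide it in cubic time.
\end{abstract}
\maketitle

\section{Introduction}
Davis and Januszkiewicz \cite{DJ} embedded each right-angled Artin group (RAAG) with finite index in a right-angled Coxeter group (RACG). We start from the other end. For which graphs $\Gamma$ does the RACG $W_\Gamma$ have a finite index subgroup that is a RAAG?

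There is a natural supply of candidates. A subgraph $\Lambda$ of the complement $\Gamma^c$ gives an element $ab\in W_\Gamma$ for each of its edges $\{a,b\}$. If these are the standard generators of a RAAG, then that RAAG is called a \emph{visual} subgroup. If, in addition, it has finite index, then $\Lambda$ is a \emph{finite index Dani--Levcovitz $\Lambda$}, or \emph{FIDL--$\Lambda$}. Following work of LaForge \cite{LaF}, Dani and Levcovitz \cite{DL} showed how to recognize a FIDL--$\Lambda$ when $\Gamma$ is triangle-free. Cashen and Edletzberger \cite[Theorem~4.7]{CE} proved that an incomplete, triangle-free graph without separating cliques admits one exactly when it can be reduced to a square by deleting satellite vertices, subject to a compatibility condition on the whole sequence of deletions. That condition depends on the order of deletion, so their algorithm enumerates sequences.

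These results leave two things open. First, a failed search says nothing about subgroups that are not visual. Such subgroups were known to give no new examples when $\Gamma$ is planar \cite{DL} or $W_\Gamma$ is quasiisometric to a tree RAAG \cite{Cas}, in both cases for one-ended, 2--dimensional groups. Quasiisometry obstructions, such as those of \cite{CDEK}, cannot settle the matter in general; see Example~\ref{ex:doubles}. Second, when $\Gamma$ has triangles a FIDL--$\Lambda$ can have more than two components, and there the criteria of \cite{DL} do not apply.

Our main result, Theorem~\ref{thm:main}, answers the opening question for all triangle-free graphs. For connected $\Gamma$ with at least one edge, it says:
\begin{quote}
\emph{$W_\Gamma$ has a finite index subgroup isomorphic to a RAAG if and only if $\Gamma$ admits a FIDL--$\Lambda$, if and only if $\Gamma$ is bipartite and there are trees on its two parts in which the link of every vertex spans a subtree.}
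\end{quote}
This can be decided in linear time.

Theorem~\ref{thm:visual} removes all hypotheses on $\Gamma$ from the visual problem. A FIDL--$\Lambda$ exists if and only if $\Gamma$ has a proper coloring such that any two colors span a connected subgraph, every maximal clique uses all of the colors, and each color class carries a tree in which links span subtrees. Search Algorithm~\ref{alg} decides this in cubic time, without backtracking. Example~\ref{ex:triangles} shows that once triangles are allowed a RACG can be virtually a RAAG without admitting a FIDL--$\Lambda$, even if it is one-ended and irreducible.

Convexity of links and deletion of satellites both come from \cite{CE}, where the first appears as a necessary condition. The proof of Theorem~\ref{thm:main} compares an arrangement of subspaces with a coordinate arrangement, in the spirit of the RAAG recognition arguments of Day and Wade \cite{DW}, and it is related to the basic line patterns of \cite{Cas}. Chang and Ruffoni \cite{CR} have an analogous sufficient condition, in terms of spanning trees, for a Bestvina--Brady group to be a RAAG.

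\section{Preliminaries}
\subsection{Graphs}
Graphs are finite and simplicial, and a set of vertices is identified with the subgraph it induces. The \emph{link} $\lk(X)$ of a set $X$ consists of the vertices adjacent to every vertex of $X$. We write $X*X'$ for a join. A \emph{square} is an induced 4--cycle. A vertex $v$ is a \emph{satellite} of $w\neq v$ if $\lk(v)\subseteq\lk(w)$. A \emph{gallery} is a sequence of maximal cliques, each obtained from the one before by exchanging one vertex.

A \emph{coloring} of $\Gamma$ is a partition of its vertices into nonempty independent sets $V_1,\dots,V_k$. For a set $I$ of colors, $\Gamma_I$ is the subgraph induced by those colors and $L_I$ is its flag complex. We abbreviate $\Gamma_{\{i,j\}}$ to $\Gamma_{ij}$.

We use the \emph{Helly property}: pairwise intersecting subtrees of a finite tree have a common vertex.

\subsection{RACGs and RAAGs}
The RAAG $A_\Delta$ is generated by the vertices of $\Delta$, with adjacent vertices commuting. We allow $\Delta$ to be empty. The RACG $W=W_\Gamma$ is defined in the same way, with generators of order two. A set of vertices generates a \emph{special subgroup}, written $A_S$ or $W_X$, and killing the other generators is a retraction onto it. The Davis complex $\Sigma$ is a CAT(0) cube complex with vertex set $W$ and edges labelled by generators, and $\Sigma_X$ is the convex subcomplex spanned by $W_X$. It has dimension at most two when $\Gamma$ is triangle-free. The group $W$ is one-ended when $\Gamma$ is incomplete and has no separating clique. See \cite{Dav} for background.

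A coloring defines a surjection $W\to(\Z/2)^k$. Its kernel $K$, the \emph{color kernel}, is torsion-free (compare \cite{DiL}). Put $K_X:=K\cap W_X$.

The homology $H_n(A_\Delta)$ has a basis given by the tori of the $n$--vertex cliques of $\Delta$. Consequently the natural map $H_n(A_\Delta;\Q)\to\bigwedge^nH_1(A_\Delta;\Q)$ is injective, and its image is spanned by the wedge products of those cliques.

\begin{thm}[Centralizer Theorem \cite{Ser,Bar}]\label{thm:centralizer}
Let $g$ be a cyclically reduced element of a RAAG or RACG. Let $S=S_1*\dots*S_m$ be the finest join decomposition of its support, and let $g=g_1\cdots g_m$ be the corresponding factorization. The centralizer of $g$ is the direct product of cyclic groups $Z_1,\dots,Z_m$ and the special subgroup on $\lk(S)$, where $Z_i$ contains $g_i$ and is generated by an element with support $S_i$.
\end{thm}

\subsection{Visual subgroups}
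Let $\Lambda$ be a subgraph of $\Gamma^c$. Adding isolated vertices changes nothing, so we assume that $\Lambda$ contains every vertex. Orient the $\Lambda$--edges arbitrarily and regard them as elements of $W$. Two distinct $\Lambda$--edges commute exactly when they are the diagonals of a square \cite[Section~2]{DL}, which we call a \emph{$\Lambda$--square}. Let $\Delta$ be the commuting graph of the $\Lambda$--edges. Then $\Lambda$ is a \emph{FIDL--$\Lambda$} if $A_\Delta\to W$ is injective with finite index image. For the graphs treated in \cite{CE} this agrees with the definition used there, by the main theorem of \cite{DL}.

A \emph{colored forest} is a union $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_k$ of trees whose vertex sets $V_1,\dots,V_k$ form a coloring of $\Gamma$. Every FIDL--$\Lambda$ is a colored forest, by results of LaForge; these are conditions $\mathcal R_1$ and $\mathcal R_2$ of \cite[Section~3]{DL}. A set of vertices is \emph{$\Lambda$--convex} if its intersection with each $V_i$ is empty or spans a subtree of $\Lambda_i$. The \emph{sides} of an edge $e$ of $\Lambda_i$ are the vertex sets of the two components of $\Lambda_i-e$.

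\section{Convex forests and satellite-dismantling}
\begin{defin}
A colored forest $\Lambda$ with $k$ colors is \emph{convex} if:
\begin{itemize}
\item[\C1:] $\Gamma_{ij}$ is connected for all $i\neq j$.
\item[\C2:] Every maximal clique of $\Gamma$ has $k$ vertices.
\item[\C3:] The link of every vertex is $\Lambda$--convex.
\end{itemize}
\end{defin}

\begin{lem}\label{lem:local}
Given \C3, conditions \C1 and \C2 together are equivalent to:
\begin{itemize}
\item[\C4:] If $X$ is a vertex, a $\Gamma$--edge, or a $\Lambda$--edge, then $\lk(X)$ contains every color not occurring in $X$.
\end{itemize}
\end{lem}
\begin{proof}
Condition \C2 gives \C4 for vertices and $\Gamma$--edges. If $e$ is an edge of $\Lambda_i$ and $j\neq i$, then by \C1 some vertex of $V_j$ has neighbors on both sides of $e$. By \C3 it lies in $\lk(e)$.

Conversely, \C4 connects the endpoints of each edge of $\Lambda_i$ in $\Gamma_{ij}$, and gives each vertex of $V_j$ a neighbor in $V_i$. This proves \C1. If a clique $\sigma$ omits the color $l$, then the subtrees $\lk(x)\cap V_l$, for $x\in\sigma$, intersect pairwise. By the Helly property $\sigma$ is not maximal.
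\end{proof}

\begin{lem}\label{lem:dismantle}
Let $\Lambda$ be a convex forest for $\Gamma$.
\begin{enumerate}
\item For each vertex $v$, the restriction of $\Lambda$ is a convex forest for $\lk(v)$, with $k-1$ colors.\label{it:link}
\item If $v$ is a satellite of $w$, then $v$ and $w$ have the same color, and $v$ is a satellite of one of its $\Lambda$--neighbors $v'$. Contracting the edge $\{v,v'\}$ gives a convex forest for $\Gamma-v$.\label{it:any}
\item If $\Lambda$ has an edge, then some leaf of $\Lambda$ is a satellite of its $\Lambda$--neighbor.\label{it:leaf}
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:link} The link meets each of the other $k-1$ trees in a subtree, and \C3 is inherited. To verify \C4 for $X\subseteq\lk(v)$ and a color $l$, apply the Helly property to the subtrees $\lk(x)\cap V_l$ with $x\in X\cup\{v\}$.

\eqref{it:any} Every color other than that of $v$ occurs in $\lk(v)\subseteq\lk(w)$, so $v$ and $w$ have the same color. Let $v'$ be the vertex following $v$ on the $\Lambda$--path to $w$. By \C3, every link containing $v$ contains $v'$. Hence the contraction preserves \C3. It preserves \C4 because $v$ can be replaced by $v'$, both as a common neighbor and as an endpoint of a $\Lambda$--edge.

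\eqref{it:leaf} For a side $S$ of a $\Lambda$--edge, let $h(S)$ be the set of maximal cliques meeting $S$. Choose $S$, say of color $i$, with $h(S)$ minimal under inclusion. Each side contains a leaf, and a leaf is itself a side. Each maximal clique has exactly one vertex of color $i$. Therefore $S=\{v\}$ for a leaf $v$. Let $v'$ be its $\Lambda$--neighbor.

Suppose $b\in\lk(v)-\lk(v')$, and let $j$ be the color of $b$. By \C3, $v$ is the only neighbor of $b$ in $V_i$. Let $D$ be the set of vertices of $V_j$ having a neighbor in $V_i-\{v\}$. Since $\Lambda_i-v$ is connected, \C3 and \C4 show that $D$ is a subtree of $\Lambda_j$. It omits $b$, so some edge of $\Lambda_j$ has a side $S'$ disjoint from $D$. Every maximal clique meeting $S'$ contains $v$, so $h(S')\subseteq h(S)$. The inclusion is strict, because $v$ and $v'$ have a common neighbor of color $j$, which lies in $D$. This contradicts the choice of $S$.
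\end{proof}

\begin{thm}\label{thm:sufficient}
If $\Lambda$ is a convex forest, then $A_\Delta\to W$ is an isomorphism onto the color kernel. In particular, $\Lambda$ is a FIDL--$\Lambda$.
\end{thm}
\begin{proof}
Induct on the number of vertices. If $\Lambda$ has no edges, then $\Gamma$ is complete and $K$ is trivial. Otherwise, let $v$ be a leaf that is a satellite of its $\Lambda$--neighbor $v'$, and put $e:=vv'$ and $\Gamma':=\Gamma-v$. The neighbors of $e$ in $\Delta$ are exactly the $\Lambda$--edges contained in $\lk(v)$. By Lemma~\ref{lem:dismantle} and induction, $K_{\Gamma'}=A_{\Delta-e}$ and $K_{\lk(v)}=A_{\lk_\Delta(e)}$.

Let $K$ act on the Bass--Serre tree of
\[W=W_{\Gamma'}*_{W_{\lk(v)}}\bigl(W_{\lk(v)}\times\langle v\rangle\bigr).\]
Both vertex groups surject onto $(\Z/2)^k$, and the image of the edge group has index two. So the quotient graph has two vertices and two edges. The edges are represented by $W_{\lk(v)}$ and $vW_{\lk(v)}$. They share one endpoint, and their other endpoints are $W_{\Gamma'}$ and $vW_{\Gamma'}=eW_{\Gamma'}$. Both edges and the shared endpoint have $K$--stabilizer $K_{\lk(v)}$. Thus $K$ is the HNN extension of $K_{\Gamma'}$ in which the stable letter $e$ centralizes $K_{\lk(v)}$. This is $A_\Delta$.
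\end{proof}

\section{Making a FIDL--\texorpdfstring{$\Lambda$}{Lambda} convex}
A FIDL--$\Lambda$ need not be convex. If $\Gamma$ is the path $r_1,b_1,r_2,b_2,r_3$, then $r_1r_3$, $r_3r_2$, $b_1b_2$ is a free basis of the color kernel, but $\lk(b_1)$ is not convex for the corresponding forest. In this section we show that such defects can always be repaired.

Fix a coloring. For a set $I$ of colors, let $\chi_I$ be the character of $(\Z/2)^k$ that is $-1$ on the colors in $I$ and $1$ on the others. The following computation is standard.

\begin{lem}\label{lem:homology}
The $\chi_I$--eigenspace of $H_n(K;\Q)$ is isomorphic to $\widetilde H_{n-1}(L_I;\Q)$.
\end{lem}
\begin{proof}
The cubes of $K\backslash\Sigma$ labelled by a clique $\sigma$ form one $(\Z/2)^k$--orbit. Their stabilizer is generated by the colors of $\sigma$, each of which reverses orientation. So they contribute one copy of $\chi_I$ to the cellular chains if $\sigma\subseteq\Gamma_I$, and none otherwise. On the $\chi_I$--part two opposite faces of a cube contribute equally to the boundary. That part is therefore the augmented chain complex of $L_I$, shifted by one degree, with the boundary map multiplied by a nonzero constant.
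\end{proof}

\begin{prop}\label{prop:concentrated}
Let $\Lambda$ be a FIDL--$\Lambda$. Then:
\begin{enumerate}
\item The $\Lambda$--edges generate $K$.
\item $\widetilde H_m(L_I;\Q)=0$ unless $m=|I|-1$.
\item For $i\neq j$, the $\Lambda$--squares in $\Gamma_{ij}$ are a basis of $H_1(\Gamma_{ij};\F)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G\leq K$ be the subgroup generated by the $\Lambda$--edges. It has $\sum_i(|V_i|-1)$ generators, and $H_1(G;\Q)$ surjects onto $H_1(K;\Q)$ because the index is finite. In Lemma~\ref{lem:homology} the singletons $I$ already account for this many dimensions of $H_1(K;\Q)$. So they account for all of it, and each $\Gamma_{ij}$ is connected.

The group $G$ contains every product of two vertices of the same color. Let $s,s'\in V_i$ and $x\in V_j$. If $i=j$, then $xss'x=(xs)(s'x)\in G$. If $i\neq j$, then by connectivity $ss'$ is a product of elements $rr'$ such that $r,r'\in V_i$ have a common neighbor $b\in V_j$, and $xrr'x=(xb)(rr')(bx)\in G$. Thus $G$ is normal. The quotient $W/G$ is generated by one involution for each color, and these commute since each $\Gamma_{ij}$ has an edge. Hence $G=K$.

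An edge $ss'$ of $\Lambda_i$ is inverted by $s$, so its class in $H_1(K;\Q)$ lies in the $\chi_{\{i\}}$--eigenspace. The vertices of an $n$--clique of $\Delta$ have $n$ different colors. If $I$ is the set of these colors, their wedge product lies in the $\chi_I$--eigenspace. The equivariant embedding $H_n(K;\Q)\to\bigwedge^nH_1(K;\Q)$ and Lemma~\ref{lem:homology} now give the second assertion. They also show that the first Betti number of $\Gamma_{ij}$ equals the number of its $\Lambda$--squares.

Regard 1--chains of $\Gamma_{ij}$ as elements of $\F^{V_i}\otimes\F^{V_j}$. The square $\{r,r'\}*\{b,b'\}$ is $(r+r')\otimes(b+b')$. The edges of a tree give independent vectors, so the $\Lambda$--squares are independent.
\end{proof}

The next argument is familiar from the theory of balanced Cohen--Macaulay complexes; compare \cite{HL}.

\begin{lem}\label{lem:CM}
Let $\Lambda$ be a FIDL--$\Lambda$ and $\sigma$ a clique, possibly empty. Each color not occurring in $\sigma$ occurs in $\lk(\sigma)$, and any two such colors span a connected subgraph of $\lk(\sigma)$. Any two maximal cliques of $\Gamma$ are joined by a gallery.
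\end{lem}
\begin{proof}
For $i\notin I$, the pair $(L_{I\cup\{i\}},L_I)$ gives an exact sequence
\[\widetilde H_{m+1}(L_{I\cup\{i\}};\Q)\to\bigoplus_{v\in V_i}\widetilde H_m(\lk(v)\cap L_I;\Q)\to\widetilde H_m(L_I;\Q).\]
Therefore the property that $\widetilde H_m(L_I;\Q)=0$ for all $I$ and all $m<|I|-1$ passes to links of vertices, and by iteration to links of cliques. The cases $m=-1$ and $m=0$ give the first statement.

For the last statement, induct on $k$ among graphs with this property. It is clear for $k\leq1$. For $k\geq2$ the graph is connected, and the maximal cliques containing a given vertex are joined by galleries, by induction.
\end{proof}

\begin{lem}\label{lem:restrict}
Let $\Lambda$ be a FIDL--$\Lambda$, and let $T$ be the set of endpoints of some collection of $\Lambda$--edges. Then $\lk(T)$ is $\Lambda$--convex, and $\Lambda$ restricts to a FIDL--$\Lambda$ for $\lk(T)$.
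\end{lem}
\begin{proof}
For an edge $f$ of $\Lambda_j$, Theorem~\ref{thm:centralizer} gives
\[C_W(f)=\langle f\rangle\times W_{\lk(f)},\qquad C_K(f)=\langle f\rangle\times A_{\lk_\Delta(f)}.\]
In each case the second factor is the kernel of the retraction $W\to W_{V_j}$, restricted to the centralizer. So $K_{\lk(f)}=A_{\lk_\Delta(f)}$. Intersecting over the collection shows that $K_{\lk(T)}$ is the special subgroup of $A_\Delta$ generated by the $\Lambda$--edges contained in $\lk(T)$. It has finite index in $W_{\lk(T)}$.

If $s,s'\in\lk(T)$ have the same color, then $ss'\in K_{\lk(T)}$. The $\Lambda$--path from $s$ to $s'$ spells a reduced word for this element of $A_\Delta$, so the path lies in $\lk(T)$.
\end{proof}

\begin{thm}\label{thm:visual}
A graph $\Gamma$ admits a FIDL--$\Lambda$ if and only if it admits a convex forest. In this case $W_\Gamma$ has exactly one visual RAAG subgroup of finite index. Its index is $2^k$, where $k$ is the clique number of $\Gamma$.
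\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:sufficient}. For the other, call a $\Lambda$--edge \emph{full} if its link contains every color but its own, and choose a FIDL--$\Lambda$ with as many full edges as possible. Conditions \C1 and \C2 hold by Lemma~\ref{lem:CM}.

We first show that every edge is full. Suppose $e=ss'$, of color $i$, is not. Let $T$ be the set of endpoints of the $\Delta$--neighbors of $e$, let $J$ be the set of colors in $T$, and put $N:=\lk(T)$. Then $s,s'\in N$.

We claim that $N$ contains every color $l\notin J\cup\{i\}$. No $\Lambda$--square of $\Gamma_{il}$ has $e$ as a diagonal. So if such a square passes through $b\in V_l$, the two neighbors of $b$ on it lie on the same side of $e$. This is a linear condition mod 2, so by Proposition~\ref{prop:concentrated} it holds for every cycle of $\Gamma_{il}$ through $b$. An embedded path from $s$ to $s'$ in $\Gamma_{il}$ has a vertex $b\in V_l$ whose two neighbors on the path lie on opposite sides of $e$. These two edges at $b$ lie on no common cycle, so $b$ separates $s$ from $s'$ in $\Gamma_{il}$. For each $w\in T$, the graph $\lk(w)\cap\Gamma_{il}$ contains $s$ and $s'$ and is connected, by Lemma~\ref{lem:CM}. Hence it contains $b$. Thus $b\in N$, proving the claim.

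By Lemmas~\ref{lem:restrict} and~\ref{lem:CM}, the maximal cliques of $N$ use all colors of $N$, and there is a gallery in $N$ from a clique containing $s$ to one containing $s'$. At some step it exchanges vertices $r,r'\in V_i$ lying on opposite sides of $e$. The rest of that clique, together with $T$, supplies common neighbors of $r$ and $r'$ of every color except $i$.

The $\Lambda$--path from $r$ to $r'$ lies in $N$ and crosses $e$ once. So $rr'=xe^{\pm1}y$, where $x$ and $y$ are words in $\Lambda$--edges other than $e$ that commute with all $\Delta$--neighbors of $e$. Sending $e$ to $xe^{\pm1}y$ and fixing the other generators defines an automorphism of $A_\Delta$, with an inverse of the same form. Replacing $e$ by $rr'$ therefore gives a FIDL--$\Lambda$ with one more full edge, a contradiction.

Now we prove \C3. Fix $i\neq j$, and let $E$ be the number of edges of $\Gamma_{ij}$. For $b\in V_j$, let $n(b)$ be the number of components of the forest induced by $\Lambda_i$ on $\lk(b)\cap V_i$. For an edge $e$ of $\Lambda_i$, let $n(e)$ be the number of components of the forest induced by $\Lambda_j$ on $\lk(e)\cap V_j$. All of these numbers are positive. The number of $\Lambda$--squares in $\Gamma_{ij}$ is
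\[\sum_e\bigl(|\lk(e)\cap V_j|-n(e)\bigr)=\sum_b\bigl(|\lk(b)\cap V_i|-n(b)\bigr)-\sum_en(e)=E-\sum_bn(b)-\sum_en(e).\]
By Proposition~\ref{prop:concentrated} it also equals $E-|V_j|-(|V_i|-1)$. Since there are $|V_j|$ vertices $b$ and $|V_i|-1$ edges $e$, every $n(b)$ equals 1. This is \C3.

Finally, any FIDL--$\Lambda$ generates its color kernel, and its number of colors is the clique number. The coloring of one maximal clique determines the whole coloring, by following galleries. So the kernel does not depend on $\Lambda$.
\end{proof}

\begin{exam}
Let $\Delta$ be any graph, with a coloring by $k$ colors. Form $\Gamma$ by adding to each color class a new vertex adjacent to all vertices, old and new, of the other colors. The stars centered at the new vertices are a convex forest with commuting graph $\Delta$. So $A_\Delta$ has index $2^k$ in a RACG, where $k$ can be the chromatic number of $\Delta$. Giving every vertex its own color recovers the construction of \cite{DJ}.
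\end{exam}

\section{Arbitrary RAAG subgroups in dimension two}
Call a connected bipartite graph with at least one edge \emph{doubly tree convex} if there are trees on its two parts in which the link of every vertex spans a subtree. Such a pair of trees is a convex forest, since \C1 and \C2 are automatic.

\begin{thm}\label{thm:main}
For a triangle-free graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $W_\Gamma$ has a finite index subgroup isomorphic to a RAAG.\label{it:virtual}
\item Every component of $\Gamma$ that has an edge is bipartite and doubly tree convex.\label{it:trees}
\item Every component of $\Gamma$ admits a FIDL--$\Lambda$.\label{it:fidl}
\item $W_\Gamma$ has a subgroup of index at most 4 isomorphic to a RAAG.\label{it:four}
\end{enumerate}
\end{thm}

The work lies in showing that \eqref{it:virtual} implies \eqref{it:trees}. Until the proof of the theorem, assume that $\Gamma$ is triangle-free, incomplete, not a square, and without separating cliques, and that $H=A_\Delta$ has finite index in $W$. Here $\Delta$ is not assumed to come from a $\Lambda$, and $H$ need not be normal. Since $H$ is one-ended and acts freely on the 2--dimensional complex $\Sigma$, the graph $\Delta$ is connected and triangle-free. Chains have coefficients in $\F$ throughout this section.

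\subsection{Flats}
By the Flat Torus Theorem \cite[II.7.1]{BH}, a $\Z^2$ subgroup of $W$ acts by translations on a flat plane in $\Sigma$. Because $\Sigma$ is 2--dimensional, this plane is unique and is a union of squares. It is thus the product of two combinatorial lines in a translate of $\Sigma_X\times\Sigma_{X'}$, where $X$ and $X'$ are the sets of labels of the lines and $X*X'\subseteq\Gamma$. Each element of the subgroup is the product of two commuting \emph{factors} in $W$, which translate the plane along the two lines. Each factor is trivial or has infinite order.

We record a consequence of Theorem~\ref{thm:centralizer}:
\begin{equation}\label{eq:regular}
\text{If $X*X'\subseteq\Gamma$, and $g\in W_X$ and $g'\in W_{X'}$ have infinite order, then $C_W(gg')\cong\Z^2$.}\tag{$*$}
\end{equation}

\begin{lem}\label{lem:squares}
Every cycle of $\Gamma$ is a sum of squares. In particular, $\Gamma$ is bipartite.
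\end{lem}
\begin{proof}
The square complex $Y:=H\backslash\Sigma$ is aspherical and 2--dimensional, so its space of 2--cycles is $H_2(H;\F)$. This is spanned by the tori of the edges of $\Delta$, each represented by a cellular map to $Y$ from a quotient of a flat plane.

Fix a vertex $y$ of $Y$, whose link is $\Gamma$. Taking the corners at $y$ defines a linear map from 2--chains of $Y$ to 1--chains of $\Gamma$. It sends each of the tori to a sum of squares. Given a cycle $\gamma$ of $\Gamma$, the sum of all 2--cells of $Y$ labelled by edges of $\gamma$ is a 2--cycle, and its image is $\gamma$.
\end{proof}

Let $R$ (red) and $B$ (blue) be the two parts of $\Gamma$. The complex $\Sigma_R$ is a tree, and each flat as above has a red and a blue direction. Since $\Gamma$ is not a square, one of the parts has at least three vertices. So $W$ is not virtually abelian, and $\Delta$ has at least three vertices.

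\subsection{Basic lines}
Let $\T$ be the set of $H$--conjugates of vertices of $\Delta$. Call $t\in\T$ a \emph{leaf} if it is conjugate to a leaf of $\Delta$, and \emph{inner} otherwise. For $t=hvh^{-1}$, choose a neighbor $v'$ of $v$ and put $t':=hv'h^{-1}$. Then $\langle t,t'\rangle\cong\Z^2$ acts on a flat.

If $t$ is inner, then its centralizer contains a nonabelian free group, so by \eqref{eq:regular} one of its two factors is trivial. Thus $t$ is conjugate into exactly one of $W_R$ and $W_B$, and we call it \emph{red} or \emph{blue} accordingly. Adjacent inner vertices of $\Delta$ have different colors, since they translate their flat in independent directions. If $t$ is a leaf, then $t'$ is inner and is determined by $t$, and we give $t$ the color opposite to that of $t'$.

For red $t$, let $t^\circ$ be its red factor. If $t$ is inner, then $t^\circ=t$. If $t$ is a leaf, then $t^\circ\neq1$, and the blue translation of a power of $t$ is cancelled by a power of $t'$. In both cases there are integers $p>0$ and $p'$ with
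\[(t^\circ)^p=t^p(t')^{p'}.\]
The assignment $t\mapsto t^\circ$ commutes with conjugation by $H$. Let $\B$ be the set of red $t\in\T$ with $t^\circ\in W_R$. For $t\in\B$, the \emph{basic line} $\ell_t$ is the axis of $t^\circ$ in the tree $\Sigma_R$.

\begin{lem}\label{lem:independent}
For each $t\in\B$ there is a finite set $c_t$ of edges of $\Sigma_R$ such that, for $u\in\B$, the line $\ell_u$ contains an odd number of edges of $c_t$ if and only if $u=t$. Each edge of $\Sigma_R$ lies on only finitely many $\ell_u$.
\end{lem}
\begin{proof}
Write $t=hvh^{-1}$ and $P:=hA_{\lk_\Delta(v)}h^{-1}$. We first show that $P\cap W_R=1$. If $t$ is a leaf, then $P=\langle t'\rangle$ is conjugate into $W_B$, so it injects under the retraction $W\to W_B$, which kills $W_R$. If $t$ is inner, then $t\in W_R$, and Theorem~\ref{thm:centralizer} gives $C_W(t)=Z\times Q$, with $t\in Z\leq W_R$, with $Z$ infinite cyclic, and with $Q$ conjugate into $W_B$. The same retraction shows $C_W(t)\cap W_R=Z$. Since $P$ centralizes $t$ and meets $\langle t\rangle$ trivially, again $P\cap W_R=1$.

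It follows that each right coset of $P$ contains at most one point of $W_R$. So a bounded neighborhood of $Ph$ in $W$ contains only finitely many points of $W_R$.

In the Cayley graph of $H=A_\Delta$, the edges $(x,xv)$ with $x\in Ph$ are dual to a hyperplane, and each of them satisfies $xvx^{-1}=t$. Let $\phi\colon H\to\F$ be the indicator function of one side of this hyperplane. Choose an $H$--equivariant map $q\colon W\to H$. It moves points a bounded distance, and sends adjacent vertices of $\Sigma$ to points at bounded distance in $H$. Let $c_t$ be the set of edges of $\Sigma_R$ on whose endpoints $\phi q$ takes different values. These edges lie in a bounded neighborhood of $Ph$, so $c_t$ is finite.

Let $u=h_1v_1h_1^{-1}\in\B$, with $u'=h_1v_1'h_1^{-1}$. Put $y:=(u^\circ)^p=u^p(u')^{p'}\in H\cap W_R$, and let $x$ be a vertex of $\ell_u$. For large $n$, the parity of $|c_t\cap\ell_u|$ is
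\[\phi(y^nq(x))+\phi(y^{-n}q(x))=\phi(y^nh_1)+\phi(y^{-n}h_1).\]
The equality holds because $y^{\pm n}$ eventually leaves every bounded neighborhood of $Ph$, so the translates by $y^{\pm n}$ of a fixed path from $q(x)$ to $h_1$ eventually miss the hyperplane.

The points $y^{\pm n}h_1=h_1v_1^{\pm pn}(v_1')^{\pm p'n}$ are joined by a path in $h_1\langle v_1,v_1'\rangle$. Each edge $(a,aw)$ of this coset, with $w\in\{v_1,v_1'\}$, has $awa^{-1}\in\{u,u'\}$. As $u'$ is blue and $t$ is red, the path misses the hyperplane unless $u=t$. If $u=t$ we may take $h_1=h$ and $v_1=v$, and then the two points lie on opposite sides. This proves the first statement.

In particular, $u\mapsto u^\circ$ is injective on $\B$. The elements $u^\circ$ lie in finitely many conjugacy classes of $W$, so their translation lengths are bounded. Only finitely many elements of $W_R$ of bounded translation length have an axis through a given vertex.
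\end{proof}

Thus for every subset $\mathcal M\subseteq\B$, finite or not, $\sum_{t\in\mathcal M}\ell_t$ is a well-defined chain in $\Sigma_R$, and \emph{this chain determines $\mathcal M$}.

\subsection{Closed sets}
Call $X\subseteq R$ \emph{closed} if $X=\lk(\lk(X))$ and both $X$ and $\lk(X)$ have at least two vertices. An intersection of closed sets is closed if it has at least two vertices. For any $X\subseteq R$, let $U_X\leq\F^R$ be the space of subsets of $X$ of even size. For $\alpha\in U_R$, let $\tilde\alpha$ be the sum of all edges of $\Sigma_R$ whose labels belong to $\alpha$. This is an infinite cycle, depending linearly on $\alpha$.

\begin{lem}\label{lem:span}
If $X$ is closed and $\alpha\in U_X$, then $\tilde\alpha$ is a sum of basic lines all of whose labels lie in $X$.
\end{lem}
\begin{proof}
It suffices to treat the part of $\tilde\alpha$ lying in one of the disjoint subtrees $g\Sigma_X$, with $g\in W_R$. Put $G:=gW_Xg^{-1}$ and $G':=gW_{\lk(X)}g^{-1}$. Conjugate the product of the vertices of $\lk(X)$ by $g$, and let $z\in H$ be a positive power of the result. By Theorem~\ref{thm:centralizer}, $C_W(z)=G\times Z$ with $Z\leq G'$ infinite cyclic, and all positive powers of $z$ have this same centralizer. The subgroup $C_H(z)$ has finite index in it. Let $\pi\colon G\times Z\to G$ be the projection. Conjugating the standard generating set of $H$ does not change $\T$, so we may assume that $z$ is cyclically reduced in $A_\Delta$.

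\emph{Case 1: $|X|\geq3$.} The group $C_H(z)$ is not virtually abelian and $\Delta$ is triangle-free. So $C_H(z)=\langle z_1\rangle\times A_{S'}$, where $z$ is a power of $z_1$, the support $S$ of $z_1$ is independent, and $S':=\lk_\Delta(S)$ is an independent set of at least two vertices. The element $\pi(z_1)$ has finite order and centralizes a finite index subgroup of $G$, so it is trivial. The kernel of $\pi$ on $C_H(z)$ is central, so it is exactly $\langle z_1\rangle$. Hence $\pi$ maps $A_{S'}$ isomorphically onto a free subgroup $F$ of finite index in $G$.

Let $t\in S'$. If $t$ is inner, then its $Z$--component is trivial by \eqref{eq:regular}, so $t=\pi(t)$ is red. If $t$ is a leaf, then $S=\{t'\}$ and $t'=z_1^{\pm1}\in Z$ is blue, so $t$ is red, with red factor $\pi(t)$. In both cases $t^\circ=\pi(t)\in G\leq W_R$. The same holds for the $A_{S'}$--conjugates of $t$, so all $F$--translates of the axis of $\pi(t)$ are basic lines in $g\Sigma_X$.

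The group $F$ acts freely on $g\Sigma_X$. The cycle space of the finite quotient graph is spanned by the closed paths covered by the axes of the generators $\pi(t)$, for $t\in S'$. The restriction of $\tilde\alpha$ is $G$--invariant, so it descends to a sum of some of these closed paths. Lifting expresses it as a sum of basic lines.

\emph{Case 2: $|X|=2$ and $|\lk(X)|\geq3$.} We must show that the line $g\Sigma_X$ is basic. Take a nontrivial $w\in H\cap G$, and apply the analysis of the centralizer in Case 1 to $w$, exchanging the colors and the roles of $G$ and $G'$. After conjugating the generating set of $H$ again, we get $C_H(w)=\langle w_1\rangle\times A_{S'}$, where $w_1\in G$ has independent support $S$ and $|S'|\geq2$.

If $|S|\geq2$, then every vertex of $S'$ is inner, so $A_{S'}$ is a finite index subgroup of $G'$. A positive power of $z$ then commutes with the nonabelian free group $A_S$. This is impossible, since $G\times Z$ is virtually abelian. So $w_1^{\pm1}$ is an inner element of $\T$ lying in $G$, and its axis is $g\Sigma_X$.

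\emph{Case 3: $|X|=|\lk(X)|=2$.} We show that this does not occur. By Theorem~\ref{thm:centralizer}, every infinite order element of $G\times G'$ has virtually abelian centralizer in $W$. On the other hand, $C_H(z)\leq G\times G'$ is virtually $\Z^2$, so it equals $\langle z_1\rangle\times\langle z_2\rangle$ for elements whose supports $S_1$ and $S_2$ span a join in $\Delta$. If one support has at least two vertices, then the other element centralizes a nonabelian free group. If both are single vertices, then one of them is inner. Either way we have a contradiction.
\end{proof}

\begin{prop}\label{prop:distributive}
For closed sets $X,X_1,\dots,X_m$ we have $U_X\cap\sum_iU_{X_i}=\sum_iU_{X\cap X_i}$.
\end{prop}
\begin{proof}
One inclusion is clear. For the other, suppose $\alpha=\sum_i\alpha_i$ with $\alpha\in U_X$ and $\alpha_i\in U_{X_i}$. Write $\tilde\alpha$ and the $\tilde\alpha_i$ as sums of basic lines, using Lemma~\ref{lem:span}. Such expressions are unique, so each line occurring in $\tilde\alpha$ also occurs in some $\tilde\alpha_i$. Its labels therefore lie in $X\cap X_i$.

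Now look at the edges at the identity vertex of $\Sigma_R$. Finitely many of the lines pass through it, and each contributes a pair of labels belonging to some $U_{X\cap X_i}$. The sum of these pairs is $\alpha$.
\end{proof}

\begin{prop}\label{prop:oneended}
$\Gamma$ is doubly tree convex.
\end{prop}
\begin{proof}
Regard a pair of red vertices both as an edge and as a vector in $U_R$. A set of edges is a forest exactly when it is linearly independent. List the closed sets as $X_1,X_2,\dots$ in order of nondecreasing size. We construct, for each $j$, a forest on $R$ whose edges span $\sum_{i\leq j}U_{X_i}$ and in which each of $X_1,\dots,X_j$ is connected.

Suppose this has been done for $j-1$. For $i<j$, the set $X_j\cap X_i$ has at most one vertex or is an earlier closed set. By Proposition~\ref{prop:distributive}, $U_{X_j}\cap\sum_{i<j}U_{X_i}$ is therefore spanned by the existing edges that lie inside $X_j$. Extend those edges to a tree on $X_j$. The new edges are independent modulo $\sum_{i<j}U_{X_i}$, so we still have a forest. Let $\Lambda_R$ be the final result.

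Let $b\in B$, and let $r,r'\in\lk(b)$ be distinct. Since $b$ is not a cut vertex, the path $r,b,r'$ lies on a cycle. By Lemma~\ref{lem:squares}, $r+r'$ is a sum of red diagonals of squares containing $b$. Each such diagonal $d$ is contained in the closed set $\lk(\lk(d))\subseteq\lk(b)$. Hence $r+r'$ is a sum of edges of $\Lambda_R$ lying in $\lk(b)$, which means that $r$ and $r'$ are joined by a $\Lambda_R$--path in $\lk(b)$. So every blue vertex has connected link in $\Lambda_R$. As $\Gamma$ is connected, $\Lambda_R$ is a tree. Exchanging the colors gives the tree on $B$.
\end{proof}

We now drop the standing assumptions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:sufficient} shows that \eqref{it:trees} implies \eqref{it:fidl}. Given \eqref{it:fidl}, the colorings of the components use at most two colors each, and combine to a map $W\to(\Z/2)^2$. By the Kurosh theorem, its kernel is a free product of a finitely generated free group and finitely many conjugates of the color kernels of the components. This gives \eqref{it:four}, which implies \eqref{it:virtual}.

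To show that \eqref{it:virtual} implies \eqref{it:trees}, induct on the number of vertices. Complete graphs and squares are clear, and Proposition~\ref{prop:oneended} handles the other graphs without separating cliques.

Otherwise $\Gamma$ is a union of proper induced subgraphs $\Gamma_1$ and $\Gamma_2$ meeting in a clique $\sigma$, and $W=W_{\Gamma_1}*_{W_\sigma}W_{\Gamma_2}$. A finite index RAAG subgroup $H$ is torsion-free, so it acts on the Bass--Serre tree with trivial edge stabilizers. Thus $H\cap W_{\Gamma_i}$ is a free factor of $H$, and so is a RAAG, by uniqueness of the Grushko decomposition. By induction both $\Gamma_i$ satisfy \eqref{it:trees}. If $\Gamma$ is disconnected, take $\sigma$ empty, and we are done.

If $\Gamma$ is connected, then so are the $\Gamma_i$, and we can choose their bipartitions to agree on $\sigma$. If $\sigma$ is an edge, take the union of the two red trees and the union of the two blue trees. If $\sigma$ is a vertex $r$, say red, take the union of the red trees, and join the blue trees by an edge between a neighbor of $r$ in $\Gamma_1$ and one in $\Gamma_2$. In both cases all links span subtrees.
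\end{proof}

\begin{exam}\label{ex:doubles}
The \emph{double} of a graph $\Delta$ is obtained by replacing each vertex by two non-adjacent vertices and each edge by a square. Its RACG is commensurable to $A_\Delta$ \cite{DJ}. The double of a pentagon is not bipartite. The double of a hexagon is bipartite, but has three pairwise intersecting links with no common vertex, so it is not doubly tree convex. By Theorem~\ref{thm:main}, these two RACGs are commensurable to RAAGs but contain no RAAG of finite index.
\end{exam}

\begin{exam}\label{ex:triangles}
Let $\Gamma$ be $\{r_1,r_2,r_3\}*\{b_1,b_2,b_3\}$ with one more vertex $x$, whose link is the square $\{r_1,r_2\}*\{b_1,b_2\}$. This graph is not a join and has no separating clique. It has maximal cliques $\{r_3,b_3\}$ and $\{x,r_1,b_1\}$ of different sizes, so by Theorem~\ref{thm:visual} it admits no FIDL--$\Lambda$.

The kernel of the retraction $W_\Gamma\to\langle x\rangle$ is the RACG on two copies of $K_{3,3}$ glued along that square. The stars centered at $r_1$ and $b_1$ show that this graph is doubly tree convex. So $W_\Gamma$ has a RAAG subgroup of index 8, and the equivalence of \eqref{it:virtual} and \eqref{it:fidl} does not extend to graphs with triangles.
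\end{exam}

\begin{remark}
We do not characterize the higher dimensional RACGs that are virtually RAAGs. In particular, we do not know whether \eqref{it:virtual} implies \eqref{it:fidl} for all graphs in which any two maximal cliques are joined by a gallery, a hypothesis that is necessary for a FIDL--$\Lambda$ by Lemma~\ref{lem:CM}. Nor do we decide which RACGs are commensurable to RAAGs.
\end{remark}

\section{A search algorithm}
In \cite{CE} the order in which satellites are deleted matters, because the deletions are used to build $\Lambda$. We use them only to find the coloring. The trees are then found by the maximum weight method known from the theory of acyclic hypergraphs \cite{BG,BDCV}.

\begin{alg}\label{alg}
The following steps take any graph $\Gamma$ with $n$ vertices and, in time $O(n^3)$, return a FIDL--$\Lambda$ or report correctly that there is none.
\begin{enumerate}
\item As long as some vertex $v$ is a satellite of some vertex $w$, delete $v$ and record $w$. If the remaining graph is not complete, report that there is no FIDL--$\Lambda$.\label{st:delete}
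\item Give the remaining vertices distinct colors. In reverse order of deletion, give each deleted vertex the color of the vertex recorded for it.
\item On each color class choose a spanning tree of maximum weight, where the pair $\{s,s'\}$ has weight $|\lk(s)\cap\lk(s')|$ in $\Gamma$.\label{st:tree}
\item If the union of these trees satisfies \C3 and \C4, return it. Otherwise report that there is no FIDL--$\Lambda$.\label{st:check}
\end{enumerate}
\end{alg}
\begin{proof}
The second step produces a coloring, since the neighbors of a satellite of $w$ are neighbors of $w$. So a returned forest is a FIDL--$\Lambda$, by Lemma~\ref{lem:local} and Theorem~\ref{thm:sufficient}.

Suppose a FIDL--$\Lambda$ exists. By Theorem~\ref{thm:visual} there is a convex forest. By Lemma~\ref{lem:dismantle}, Step~\eqref{st:delete} ends at a complete graph whichever satellites are chosen, and the algorithm recovers the coloring of that forest. Conditions \C1 and \C2 depend only on the coloring.

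The weight of a tree on $V_i$ is the sum, over $b\notin V_i$, of the number of its edges inside $\lk(b)$. This is at most $\sum_{b\notin V_i}(|\lk(b)\cap V_i|-1)$, with equality exactly when every $\lk(b)\cap V_i$ spans a subtree. The convex forest attains the bound, so every choice in Step~\eqref{st:tree} satisfies \C3. By Lemma~\ref{lem:local} it also satisfies \C4.

The table of the numbers $|\lk(s)\cap\lk(s')|$ can be computed in time $O(n^3)$, and updated after a deletion in time $O(n^2)$. A vertex $v$ is a satellite of $w$ exactly when their entry equals the valence of $v$. Step~\eqref{st:tree} takes time $O(n^2)$, and Step~\eqref{st:check} consists of $O(n^2)$ tests taking time $O(n)$ each.
\end{proof}

\begin{cor}
For triangle-free $\Gamma$, whether $W_\Gamma$ has a finite index RAAG subgroup can be decided in time linear in the number of vertices and edges of $\Gamma$.
\end{cor}
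\begin{proof}
Components and bipartitions can be found in linear time, so assume that $\Gamma$ is connected and bipartite, with parts $R$ and $B$. A tree on $R$ in which all links of blue vertices span subtrees is a \emph{join tree} for the family $(\lk(r))_{r\in R}$; that is, a tree on the family in which the members containing any given element span a subtree. A family has a join tree exactly when it is an acyclic hypergraph \cite{BFMY}, and Tarjan and Yannakakis \cite{TY} test acyclicity in time linear in the total size of the family. Apply their test to both parts and use Theorem~\ref{thm:main}.
\end{proof}

\end{document}
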